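\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coroll}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{definition}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\newcommand{\pmat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\set}[2]{\{#1\,|\,#2\}}
\newcommand{\Jorth}{{[\perp]}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\diag}{diag}
\newcommand{\proj}{\mathrm{pr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mdef}{\mathcal{D}}
\newcommand{\range}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ri}{\mathrm{i}}

\begin{document}

\title{Hamiltonians without Dichotomy and Selfadjoint Solutions of Riccati Equations}
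\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\parbox{11cm}{\small\textbf{Abstract.}
We show that an approximately controllable operator Riccati equation has a
nonnegative and a nonpositive selfadjoint solution whenever the state operator
satisfies $\liminf_{|t|\to\infty}|t|\,\|(A-\ri t)^{-1}\|<\infty$. The other two
coefficients are nonnegative forms which may have the same order as $A$ and
arbitrary size. Neither a dichotomy nor a spectral gap is assumed.
Counterexamples show that the resolvent bound cannot be relaxed by any factor
tending to infinity. For sectorially dichotomous $A$ we also determine exactly
when the Hamiltonian is strictly dichotomous.}\\[1.5ex]
\parbox{11cm}{\small\textbf{Keywords.} Riccati equation, Hamiltonian,
invariant subspace, Krein space, dichotomy, $H^\infty$-calculus.}\\[1.5ex]
\parbox{11cm}{\small\textbf{Mathematics Subject Classification.}
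47A62, 47A15, 47B50, 47N70.}
\end{center}

\section{Introduction}

This article is concerned with selfadjoint solutions of the Riccati equation
\begin{equation}\label{eq:ricc}
  A^*X+XA+XBX-C=0
\end{equation}
in a complex Hilbert space $H$. Here $A$ is closed and densely defined, $B$ and
$C$ are nonnegative, and all three may be unbounded. Solving \eqref{eq:ricc}
amounts to finding a graph $G(X)=\set{(u,Xu)}{u\in\mdef(X)}$ that is invariant
under the Hamiltonian
\begin{equation}\label{eq:ham}
  T=\pmat{A&B\\C&-A^*}.
\end{equation}
For unbounded $T$ one wants $G(X)$ to behave like a spectral subspace: it should
be invariant under $T$ and under the resolvent of $T$, and its intersection with
$\mdef(T)$ should be dense in it. We call such solutions \emph{regular}.

Invariant graphs have been constructed from Riesz bases of generalised
eigenvectors of $T$, see \cite{kuiper-zwart,wyss11}, and from a dichotomy of
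$T$, that is, a splitting of $H\times H$ according to the spectrum in the right
and left half-plane. The second method was used by Langer, Ran and van de Rotten
\cite{lrr} for bounded $B$ and $C$. Tretter and Wyss \cite[Theorem~5.3]{tw}
extended it to operators $B$, $C$ which are $p$-subordinate to $A^*$, $A$ with
$p<1$; for $C$ this means $\|Cu\|\le c\|u\|^{1-p}\|Au\|^p$. For sectorially
dichotomous $A$, and under a controllability condition, they obtained regular
solutions $X_+\ge0$ and $X_-\le0$. Winklmeier and Wyss \cite{ww} and Wyss
\cite{wyss20} then admitted entries that map into extrapolation spaces, for
state operators related to an analytic semigroup. In \cite{wyss20}, $B$ and $C$
are bounded forms on $\mdef(|A^*|^r)$ and $\mdef(|A|^s)$ with $r+s<1$, and the
solutions are shown to be selfadjoint in $H$ if $\max\{r,s\}<\frac12$. In all
these dichotomy results, $B$ and $C$ together are of lower order than $A$.

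Unbounded solutions also arise as optimal costs, see Da~Prato and Delfour
\cite{daprato-delfour} and, in great generality, Opmeer and Staffans
\cite{opmeer-staffans}; in the latter work they need not be densely defined.

Our main result (Theorem~\ref{theo:main}) requires no dichotomy of $A$ or $T$,
no gap in the spectrum and no semigroup, and it includes the critical cases
$p=1$ and $r+s=1$ with entries of arbitrary size. It states that regular
solutions $X_+\ge0$ and $X_-\le0$ exist if the controllability condition
\begin{equation}\label{eq:contr}
  \bigcap_{\ri t\in\ri\R\cap\varrho(A)}\ker\bigl(B(A^*+\ri t)^{-1}\bigr)=\{0\}
\end{equation}
of \cite{tw,wyss20} holds and
\begin{equation}\label{eq:growth}
  \liminf_{t\in\R,\ |t|\to\infty}|t|\,\|(A-\ri t)^{-1}\|<\infty ,
\end{equation}
where the norm is $\infty$ on $\sigma(A)$. So the resolvent of $A$ has to be
controlled only along one sequence of points.

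The rate in \eqref{eq:growth} is optimal (Theorem~\ref{theo:sharp}). For every
function $\omega$ tending to infinity there is an operator $A$ with compact
resolvent, $\ri\R\subset\varrho(A)$ and
$\|(A-\ri t)^{-1}\|\le\omega(|t|)/|t|$ for large $|t|$, for which not even the
equation with $B=C=I$ has a semidefinite regular solution.

We also settle what becomes of the dichotomy statement in
\cite[Theorem~5.3]{tw}. For sectorially dichotomous $A$, the Hamiltonian is
strictly dichotomous if and only if $B$ and $C$ satisfy an admissibility
condition. This condition remains sufficient for exponentially dichotomous $A$
(Theorem~\ref{theo:dichot}), and it can fail for $p=1$. Even then, $X_\pm$ are
given by the spectral subspaces of $T$ (Theorem~\ref{theo:spectral}). The same
theorem shows that the solutions of \cite{wyss20} are selfadjoint in the whole
range $r+s<1$.

The proof of the main result has two steps. First, a monotone iteration yields a
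subspace that is invariant under the resolvent. This is a variant of the
classical monotone convergence of the Riccati flow, see e.g.\ \cite{lawson-lim}.
For bounded $T$ the corresponding invariant subspace was recently constructed by
Ji and Wang \cite{ji-wang}, and the reduction to discrete time by Cayley
transforms is used in \cite{opmeer-staffans}. The second step, which is the main
new ingredient, passes from the resolvent to $T$ itself. The usual argument needs
$z(T-z)^{-1}$ to be bounded along a sequence, and this is not available if
$s\neq\frac12$. We show that positivity makes a bound on \emph{one row} of this
matrix sufficient (Proposition~\ref{prop:row}).

Section~\ref{sec:ham} defines the Hamiltonian and estimates its resolvent.
Section~\ref{sec:inv} contains the two steps just described, and
Section~\ref{sec:ricc} the main theorem. Spectral subspaces and dichotomy are
treated in Section~\ref{sec:dichot}, and sectorial state operators in
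Section~\ref{sec:bounded}. Section~\ref{sec:examples} contains examples and the
proof of optimality.

We write $\mdef(\cdot)$, $\range(\cdot)$, $\sigma(\cdot)$, $\varrho(\cdot)$ for
domain, range, spectrum and resolvent set, and $\C_\pm$ for the open right and
left half-plane. The coordinate projections of $H\times H$ are $\proj_1$,
$\proj_2$. Scalar products are linear in the first argument, and
$R(z)=(T-z)^{-1}$ throughout.

\section{Form-dominant Hamiltonians}\label{sec:ham}

In this section we realise \eqref{eq:ham} as an operator in $H\times H$. As in
\cite{lrr,tw} we use the indefinite inner products $[x|y]_j=(J_jx|y)$, where
\[
  J_1=\pmat{0&-\ri I\\ \ri I&0},\qquad J_2=\pmat{0&I\\I&0}.
\]

\begin{definition}
A densely defined operator $T$ in $H\times H$ is a \emph{nonnegative Hamiltonian
operator} if $\ri J_1T$ is selfadjoint and $\Real[Tx|x]_2\ge0$ for
$x\in\mdef(T)$.
\end{definition}

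In this case $T^*=-J_1TJ_1$. Hence $\varrho(T)$ is symmetric about $\ri\R$ and
\begin{equation}\label{eq:adj}
  [R(z)x|y]_1=-[x|R(-\bar z)y]_1,\qquad z\in\varrho(T).
\end{equation}

Let $A$ be closed and densely defined in $H$, and let $s\in[0,1]$. We equip
\[
  E=\mdef(|A|^s),\qquad F=\mdef(|A^*|^{1-s})
\]
with their graph norms and denote by $E'$, $F'$ their antiduals with respect to
the pivot space $H$. In terms of complex interpolation, $E=[H,\mdef(A)]_s$ and
$F'=[\mdef(A^*)',H]_s$. The operator $A$ acts boundedly $\mdef(A)\to H$ and, by
duality, $H\to\mdef(A^*)'$. So it extends to a bounded operator $A:E\to F'$,
whose adjoint $A^*:F\to E'$ extends $A^*$. For $z\in\varrho(A)$, interpolation
of the inverse shows that $A-z:E\to F'$ is an isomorphism; compare
\cite[Section~3]{wyss20}.

\begin{definition}
Let $B:F\to F'$ and $C:E\to E'$ be bounded, with $(Bv|v)\ge0$ and $(Cu|u)\ge0$
for all $v\in F$, $u\in E$. The operator $T$ given by \eqref{eq:ham} on
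\[
  \mdef(T)=\set{(u,v)\in E\times F}{Au+Bv\in H,\ Cu-A^*v\in H}
\]
is called a \emph{nonnegative form-dominant Hamiltonian}.
\end{definition}

We factorise $B=\beta^*\beta$ and $C=\gamma^*\gamma$, where $\beta$ and $\gamma$
are bounded operators from $F$ and $E$ into auxiliary Hilbert spaces, and put
$D=\diag(\gamma,\beta)$. Then $T$ acts as $S+J_2D^*D$ with $S=\diag(A,-A^*)$.
For $x=(u,v)\in\mdef(T)$,
\begin{equation}\label{eq:forms}
\begin{aligned}
  {}[Tx|x]_1&=\ri\bigl(2\Real(Au|v)+(Bv|v)-(Cu|u)\bigr),\\
  \Real[Tx|x]_2&=\|Dx\|^2 .
\end{aligned}
\end{equation}
In particular, $\ri J_1T$ is symmetric. If $z,-\bar z\in\varrho(A)$, then
$R_0(z)=(S-z)^{-1}$ extends to an isomorphism $F'\times E'\to E\times F$, and we
define the bounded operator
\[
  N(z)=DR_0(z)J_2D^*
  =\pmat{0&\gamma(A-z)^{-1}\beta^*\\-\beta(A^*+z)^{-1}\gamma^*&0}.
\]
The next lemma is an instance of Kato's factorisation method \cite{kato66}.

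\begin{lemma}\label{lem:resolv}
Let $T$ be a nonnegative form-dominant Hamiltonian.
\begin{itemize}
\item[\rm(i)] If $z,-\bar z\in\varrho(A)$ and $I+N(z)$ is boundedly invertible,
then $z\in\varrho(T)$ and
\begin{align}
  DR(z)&=(I+N(z))^{-1}DR_0(z),\label{eq:DR}\\
  R(z)&=R_0(z)-R_0(z)J_2D^*(I+N(z))^{-1}DR_0(z).\label{eq:R}
\end{align}
\item[\rm(ii)] If $t\in\R$ and $\ri t\in\varrho(A)$, then $N(\ri t)$ is
skew-adjoint, $\|(I+N(\ri t))^{-1}\|\le1$, $\ri t\in\varrho(T)$, and $T$ is a
nonnegative Hamiltonian operator.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $y\in H\times H$ and $x\in E\times F$, the equation $(T-z)x=y$ is
equivalent to $x=R_0(z)(y-J_2D^*\xi)$ with $\xi=Dx$. For $x$ of this form,
$\xi=Dx$ holds if and only if $(I+N(z))\xi=DR_0(z)y$. This gives all claims.

(ii) The adjoint of $\gamma(A-\ri t)^{-1}\beta^*$ is
$\beta(A^*+\ri t)^{-1}\gamma^*$. So $N(\ri t)$ is skew-adjoint, the norm bound
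follows, and (i) applies. The inverse of the symmetric operator
$\ri J_1(T-\ri t)$ is bounded, everywhere defined and injective. Hence
$\ri J_1T$ is densely defined and selfadjoint.
\end{proof}

\begin{remark}\label{rem:scope}
(i) Suppose that \eqref{eq:ham} is \emph{diagonally dominant}, that is, $B$, $C$
are nonnegative symmetric operators in $H$ with $\mdef(A^*)\subset\mdef(B)$ and
$\mdef(A)\subset\mdef(C)$. This includes the $p$-subordinate entries of \cite{tw}
for all $p\le1$. Then $C$ is bounded $\mdef(A)\to H$ and, by symmetry,
$H\to\mdef(A)'$, and similarly for $B$. By interpolation the Hamiltonian is
form-dominant with $s=\frac12$, and $T$ extends the matrix $T_{\min}$ defined on
$\mdef(A)\times\mdef(A^*)$.

If the product of the $A^*$-bound of $B$ and the $A$-bound of $C$ is less than
$1$, then $T=T_{\min}$, and this is a nonnegative Hamiltonian operator. Indeed,
conjugation with $\diag(I,\kappa I)$, $\kappa>0$, replaces $B$, $C$ by
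$B/\kappa$, $\kappa C$, so we may assume that both bounds are less than $1$.
Then $\ri J_1T_{\min}$ is selfadjoint by the Kato--Rellich theorem and has no
proper symmetric extension. In general $T\ne T_{\min}$, see
Example~\ref{ex:ext}.

(ii) Bounded nonnegative forms $B$ on $\mdef(|A^*|^r)$ and $C$ on $\mdef(|A|^s)$
with $r+s\le1$ give a form-dominant Hamiltonian. The operator in $H\times H$
studied in \cite{wyss20} is our $-T$, with $A$ replaced by $-A$.

(iii) With $J_3=\diag(I,-I)$, the operator $-J_3TJ_3$ is the Hamiltonian with
entries $-A$, $B$, $C$, and $J_3G(X)=G(-X)$. Conditions \eqref{eq:contr} and
\eqref{eq:growth} are unchanged if $A$ is replaced by $-A$. We use this
\emph{reflection} to pass from nonnegative to nonpositive solutions.
\end{remark}

\begin{lemma}\label{lem:row}
Let $T$ be a nonnegative form-dominant Hamiltonian and assume
\eqref{eq:growth}. Then there are $\delta>0$, $j\in\{1,2\}$ and
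$z_n\in\varrho(T)$ such that
\begin{equation}\label{eq:row}
\begin{gathered}
  |z_n|\to\infty,\qquad \Real z_n\le-\delta|z_n|,\\
  \sup_n\bigl(\|R(z_n)\|+|z_n|\,\|\proj_jR(z_n)\|\bigr)<\infty .
\end{gathered}
\end{equation}
If $\|(A-\ri t)^{-1}\|=O(1/|t|)$ as $|t|\to\infty$, then $R(\ri t)$ and
$N(\ri t)$ are uniformly bounded for large $|t|$.
\end{lemma}

\begin{proof}
Fix $M\ge1$ and let $|t|\ge1$ be such that $\|(A-\ri t)^{-1}\|\le M/|t|$. All
constants below are independent of $t$. The disc
$\Delta=\set{z}{|z-\ri t|\le|t|/(2M)}$ lies in $\varrho(A)$, and there
$\|(A-z)^{-1}\|\le2M/|t|$. Consequently $(A-z)^{-1}$ is uniformly bounded
$H\to\mdef(A)$. The same argument for $A^*$ and duality show that it is
uniformly bounded $\mdef(A^*)'\to H$. By interpolation, for $z\in\Delta$,
\begin{gather*}
  \|(A-z)^{-1}\|_{H\to E}\le c|t|^{s-1},\qquad
  \|(A-z)^{-1}\|_{F'\to H}\le c|t|^{-s},\\
  \|(A-z)^{-1}\|_{F'\to E}\le c .
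\end{gather*}
As $\Delta$ is symmetric about $\ri\R$, the dual estimates hold for
$(A^*+z)^{-1}$. So $N$ is analytic and uniformly bounded on $\Delta$. By
Cauchy's estimate there is $\eps>0$, independent of $t$, such that
$\|N(z)-N(\ri t)\|\le\frac12$ for $|z-\ri t|\le\eps|t|$. For these $z$,
Lemma~\ref{lem:resolv} gives $\|(I+N(z))^{-1}\|\le2$ and $z\in\varrho(T)$.

The two rows of $R_0(z)J_2D^*$ are $O(|t|^{-s})$ and $O(|t|^{s-1})$, and the two
columns of $DR_0(z)$ are $O(|t|^{s-1})$ and $O(|t|^{-s})$. Thus \eqref{eq:R}
yields
\[
  R(z)=\pmat{O(|t|^{-1})&O(|t|^{-2s})\\O(|t|^{2s-2})&O(|t|^{-1})},
  \qquad |z-\ri t|\le\eps|t| .
\]
Take $z_n=\ri t_n-\eps|t_n|$ with a sequence $(t_n)$ provided by
\eqref{eq:growth}, and let $j=1$ if $s\ge\frac12$ and $j=2$ otherwise. The last
assertion is the case $z=\ri t$.
\end{proof}

\section{Invariant neutral subspaces}\label{sec:inv}

In this section $T$ is any nonnegative Hamiltonian operator with
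$\varrho(T)\neq\varnothing$.

For a subspace $V\subset H\times H$ let $V^\Jorth$ be its orthogonal companion
with respect to $[\cdot|\cdot]_1$. We call $V$ \emph{neutral} if
$V\subset V^\Jorth$, \emph{nonnegative} if $[x|x]_2\ge0$ on $V$, and
\emph{resolvent invariant} if $R(z)V\subset V$ for all $z\in\varrho(T)$. It is
\emph{$T$-invariant} if $T(V\cap\mdef(T))\subset V$. Let $\cL$ be the set of
nonnegative subspaces with $V=V^\Jorth$; these are the nonnegative selfadjoint
relations in $H$. We recall their standard parametrisation. For bounded $K$ on
$H$ put
\[
  \Gamma_Kh=(Kh,(I-K)h),\qquad \Sigma(u,v)=u+v .
\]
Then
\begin{equation}\label{eq:gamma}
\begin{aligned}
  {}[\Gamma_Kh|\Gamma_{K'}h']_1&=\ri\bigl((Kh|h')-(h|K'h')\bigr),\\
  [x|(w,-w)]_1&=-\ri(\Sigma x|w).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:param}
The map $K\mapsto\range(\Gamma_K)$ is a bijection from $\set{K}{0\le K\le I}$
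onto $\cL$. A closed neutral nonnegative subspace $M$ belongs to $\cL$ if and
only if $M^\Jorth$ contains no vector $(w,-w)$ with $w\ne0$.
\end{lemma}

\begin{proof}
The condition is necessary, since $[(w,-w)|(w,-w)]_2=-2\|w\|^2$. Assume that it
holds. On $M$ we have $\|\Sigma x\|^2=\|x\|^2+[x|x]_2\ge\|x\|^2$, and $\Sigma M$
is dense by \eqref{eq:gamma}. So $\Sigma:M\to H$ is an isomorphism, and
$M=\range(\Gamma_K)$ for a unique bounded $K$. Neutrality gives $K=K^*$, and
nonnegativity gives $K-K^2\ge0$, that is, $0\le K\le I$.

Conversely, for $0\le K\le I$ the space $\range(\Gamma_K)$ is neutral and
nonnegative. Every $y$ can be written as $\Gamma_K\Sigma y+(w,-w)$. If
$y\in\range(\Gamma_K)^\Jorth$, then $w=0$ by \eqref{eq:gamma}. Hence
$\range(\Gamma_K)\in\cL$.
\end{proof}

The space $\range(\Gamma_K)$ is a graph $G(X)$ exactly when $K$ is injective.
Then $X$ is selfadjoint and nonnegative, and $K=(I+X)^{-1}$. As usual, $X\le X'$
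means $(I+X)^{-1}\ge(I+X')^{-1}$.

\begin{prop}\label{prop:fixed}
Among all $K$ with $0\le K\le I$ for which $\range(\Gamma_K)$ is resolvent
invariant there is a least one, $K_*$. In particular, such $K$ exist.
\end{prop}

\begin{proof}
For $\lambda\in\varrho(T)\cap\C_+$ consider the Cayley transform and its
inverse,
\[
  U_\lambda=I+2(\Real\lambda)R(\lambda),\qquad
  U_\lambda^{-1}=I-2(\Real\lambda)R(-\bar\lambda).
\]
If $x=(T-\lambda)y$, then $U_\lambda x=(T+\bar\lambda)y$ and
\[
  [U_\lambda x|U_\lambda x]_j-[x|x]_j=4(\Real\lambda)\Real[Ty|y]_j,
  \qquad j=1,2 .
\]
So $U_\lambda$ preserves $[\cdot|\cdot]_1$ and does not decrease $[x|x]_2$. The
same is true for every $U$ in the commutative semigroup $\mathcal U$ generated
by $I$ and all $U_\lambda$. Being bijective, $U$ maps $\cL$ into itself. Define
$\Phi_U$ by $U\range(\Gamma_K)=\range(\Gamma_{\Phi_U(K)})$. Then
\[
  U\Gamma_K=\Gamma_{\Phi_U(K)}Z(K),\qquad Z(K):=\Sigma U\Gamma_K .
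\]
The operator $Z(K)$ is bijective, and
$\|Z(K)h\|\ge\|U\Gamma_Kh\|\ge\|h\|/(\sqrt2\,\|U^{-1}\|)$. Hence
$\Phi_U(K)=\proj_1U\Gamma_KZ(K)^{-1}$ is continuous on $\set{K}{0\le K\le I}$ in
the strong operator topology.

The map $\Phi_U$ is also monotone. Indeed, \eqref{eq:gamma} gives
\[
  Z(K')^*\bigl(\Phi_U(K)-\Phi_U(K')\bigr)Z(K)=K-K' .
\]
For $K_0\le K_1$ and $K_\tau=K_0+\tau(K_1-K_0)$ it follows that
\[
  \frac{d}{d\tau}\Phi_U(K_\tau)
  =(Z(K_\tau)^{-1})^*(K_1-K_0)Z(K_\tau)^{-1}\ge0 .
\]

Now direct $\mathcal U$ by divisibility. Since
$\Phi_{UU'}(0)=\Phi_U(\Phi_{U'}(0))\ge\Phi_U(0)$, the net
$(\Phi_U(0))_{U\in\mathcal U}$ increases to a strong limit $K_*\le I$. By
continuity, $\Phi_{U'}(K_*)=\lim_U\Phi_{U'U}(0)=K_*$ for all $U'\in\mathcal U$.
Every other common fixed point $K$ satisfies $K=\Phi_U(K)\ge\Phi_U(0)$, so
$K\ge K_*$. Finally, $K$ is a common fixed point if and only if
$\range(\Gamma_K)$ is invariant under all $U_\lambda^{\pm1}$, that is, under
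$R(z)$ for all $z\in\varrho(T)\setminus\ri\R$. The points of
$\varrho(T)\cap\ri\R$ are then included by continuity.
\end{proof}

A resolvent invariant subspace in $\cL$ need not be $T$-invariant, as
Theorem~\ref{theo:sharp} will show. The following selfadjointness criterion
closes this gap. Its use of positivity against a defect vector is in the spirit
of Okazawa's criteria for m-accretivity \cite{okazawa}.

\begin{prop}\label{prop:row}
Suppose that $T$ satisfies \eqref{eq:row}. Then
\begin{equation}\label{eq:approx}
  -z_nR(z_n)y\to y,\qquad y\in\mdef(T).
\end{equation}
Moreover, every closed neutral nonnegative subspace $M$ with
$R(z_n)M^\Jorth\subset M$ for all $n$ satisfies $M=M^\Jorth$.
\end{prop}

\begin{proof}
For $y\in\mdef(T)$ we have $-z_nR(z_n)y=y-R(z_n)Ty$, which is bounded in $n$.
Thus $R(z_n)\to0$ strongly on $\mdef(T)$, and by density everywhere. The same
identity now gives \eqref{eq:approx}. The bound on the $j$-th row then yields
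\begin{equation}\label{eq:rowlim}
  -z_n\proj_jR(z_n)y\to\proj_jy\qquad\text{for all }y\in H\times H .
\end{equation}

Let $y=(w,-w)\in M^\Jorth$ and put $x_n=(u_n,v_n)=R(z_n)y\in M$. From
$[x_n|y]_1=0$ we get $(u_n|w)=-(v_n|w)$. So $[x_n|y]_2$ can be computed from
either component:
\[
  [x_n|y]_2=(v_n|w)-(u_n|w)=-2(u_n|w)=2(v_n|w).
\]
For both values of $j$, \eqref{eq:rowlim} implies $z_n[x_n|y]_2\to2\|w\|^2$.
Therefore
\[
  |z_n|\Real[x_n|y]_2=2\|w\|^2\,\frac{\Real z_n}{|z_n|}+o(1)
  \le-2\delta\|w\|^2+o(1).
\]
On the other hand, $y=(T-z_n)x_n$ and $M$ is nonnegative, so
\[
  \Real[x_n|y]_2=\Real[Tx_n|x_n]_2-(\Real z_n)[x_n|x_n]_2\ge0 .
\]
Hence $w=0$, and Lemma~\ref{lem:param} applies.
\end{proof}

\begin{theo}\label{theo:inv}
Suppose that $T$ satisfies \eqref{eq:row}. If $V\in\cL$ is resolvent invariant,
then $V$ is $T$-invariant and $V\cap\mdef(T)$ is dense in $V$.
\end{theo}

\begin{proof}
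By the resolvent identity, $M=\overline{R(z)V}\subset V$ does not depend on
$z\in\varrho(T)$. From \eqref{eq:adj} and $V=V^\Jorth$ we obtain
\begin{equation}\label{eq:Mperp}
  M^\Jorth=\set{y}{R(z)y\in V},\qquad z\in\varrho(T).
\end{equation}
By \eqref{eq:approx}, $V\cap\mdef(T)\subset M$. Hence $R(z)M^\Jorth\subset M$,
and Proposition~\ref{prop:row} gives $M=M^\Jorth\supset V^\Jorth=V$. So $M=V$,
which proves the density. If $x\in V\cap\mdef(T)$, then
$(T-z)x\in M^\Jorth=V$ by \eqref{eq:Mperp}, and thus $Tx\in V$.
\end{proof}

\section{Graph subspaces and Riccati equations}\label{sec:ricc}

From now on $T$ is a nonnegative form-dominant Hamiltonian. We first make the
notion of a solution precise.

\begin{definition}\label{def:regular}
A selfadjoint operator $X$ in $H$ is a \emph{regular solution} of
\eqref{eq:ricc} if
\begin{itemize}
\item[(i)] $\mdef_X=\set{u\in\mdef(X)}{(u,Xu)\in\mdef(T)}$ is a core for $X$;
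\item[(ii)] for all $u\in\mdef_X$ we have $(A+BX)u\in\mdef(X)$ and
\begin{equation}\label{eq:are}
  \bigl(A^*X+X(A+BX)-C\bigr)u=0;
\end{equation}
\item[(iii)] $G(X)$ is resolvent invariant.
\end{itemize}
\end{definition}

Condition (i) says that $G(X)\cap\mdef(T)$ is dense in $G(X)$, and (ii) says
that $G(X)$ is $T$-invariant. The solutions of \cite[Theorem~5.3]{tw} are
regular.

\begin{remark}
Condition (iii) excludes spurious solutions. Let $A=d/d\xi$ in $L^2(\R)$ and
$B=C=I$. Let $X$ be the multiplication by the function that equals
$\tanh(c_k-\xi)$ on $[k,k+1[$, with arbitrary $c_k\ge k+1$, $k\in\mathbb Z$.
Then $\mdef_X$ consists of the functions in $W^{1,2}(\R)$ that vanish at the
jumps of $X$. Since $X'=X^2-1$ between the jumps, each of these nonnegative
operators satisfies (i) and (ii).
\end{remark}

The next lemma adapts the graph argument of \cite{lrr,tw}.

\begin{lemma}\label{lem:graph}
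Let $V\in\cL$ be resolvent invariant and $(0,w)\in V$. For every
$z\in\varrho(T)$ with $\Real z\le0$ there is $v\in\mdef(A^*)$ with $Bv=0$ and
$w=-(A^*+z)v$.
\end{lemma}

\begin{proof}
Put $x=(u,v)=R(z)(0,w)\in V$. Neutrality gives $(w|u)=0$. Hence, by
\eqref{eq:forms},
\[
  0=\Real[(0,w)|x]_2=\|Dx\|^2-(\Real z)[x|x]_2\ge\|Dx\|^2 .
\]
So $Bv=0$ and $Cu=0$. The second row of $(T-z)x=(0,w)$ now reads
$-(A^*+z)v=w\in H$, which also shows that $v\in\mdef(A^*)$.
\end{proof}

\begin{theo}\label{theo:main}
Let $T$ be a nonnegative form-dominant Hamiltonian such that
$\ri\R\cap\varrho(A)\neq\varnothing$ and \eqref{eq:contr} holds.
\begin{itemize}
\item[\rm(i)] Among the selfadjoint operators with resolvent invariant graph
there is a greatest nonnegative one, $X_+$, and a least nonpositive one, $X_-$.
\item[\rm(ii)] If $\liminf_{|t|\to\infty}|t|\,\|(A-\ri t)^{-1}\|<\infty$, then
$X_+$ and $X_-$ are regular solutions of the Riccati equation.
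\item[\rm(iii)] If, in the situation of {\rm(ii)}, the Hamiltonian is diagonally
dominant, then
\[
  \bigl(A^*X_\pm+X_\pm(A+BX_\pm)-C\bigr)u=0,\qquad
  u\in\mdef(A)\cap X_\pm^{-1}\mdef(A^*).
\]
This set equals the core $\mdef_{X_\pm}$ whenever $T=T_{\min}$, in particular if
the product of the relative bounds of $B$ and $C$ is less than $1$.
\end{itemize}
\end{theo}

\begin{proof}
By reflection it suffices to consider $X_+$. By Lemma~\ref{lem:resolv}, $T$ is a
nonnegative Hamiltonian operator and $\ri\R\cap\varrho(A)\subset\varrho(T)$. Let
$V=\range(\Gamma_{K_*})$ be the subspace from Proposition~\ref{prop:fixed}. If
$(0,w)\in V$, then Lemma~\ref{lem:graph} gives $B(A^*+\ri t)^{-1}w=0$ for all
$\ri t\in\ri\R\cap\varrho(A)$, so $w=0$. Hence $V=G(X_+)$ with a nonnegative
selfadjoint $X_+$, which is greatest because $K_*$ is least. This proves (i).
Part (ii) follows from Lemma~\ref{lem:row} and Theorem~\ref{theo:inv}, and (iii)
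from Remark~\ref{rem:scope}\,(i).
\end{proof}

The same method covers wave and Schr\"odinger type equations, where $\sigma(A)$
may contain the whole imaginary axis.

\begin{coroll}
Let $A$ generate a $C_0$-group with $\|e^{\tau A}\|\le ce^{\lambda_0|\tau|}$.
Let $B$, $C$ be nonnegative symmetric operators with $A^*$-bound $0$ and
$A$-bound $0$, respectively. For either sign, if
$\bigcap_{\lambda>\lambda_0}\ker\bigl(B(A^*\mp\lambda)^{-1}\bigr)=\{0\}$, then
there is a regular solution $X_\pm$ with $\pm X_\pm\ge0$.
\end{coroll}

\begin{proof}
By Remark~\ref{rem:scope}\,(i), $T=T_{\min}$ is a nonnegative Hamiltonian
operator. As $\lambda\to+\infty$ we have $\|R_0(-\lambda)\|=O(1/\lambda)$ and
hence $\|(T-S)R_0(-\lambda)\|\to0$. So $-\lambda\in\varrho(T)$ for large
$\lambda$ and $\|R(-\lambda)\|=O(1/\lambda)$, which gives \eqref{eq:row}. If
$(0,w)\in\range(\Gamma_{K_*})$, then $B(A^*-\lambda)^{-1}w=0$ for large
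$\lambda$ by Lemma~\ref{lem:graph}, and for all $\lambda>\lambda_0$ by
analyticity. Under the hypothesis with the upper sign, $\range(\Gamma_{K_*})$ is
therefore a graph, and Theorem~\ref{theo:inv} applies. Reflection gives the
other case.
\end{proof}

\section{Spectral subspaces and dichotomy}\label{sec:dichot}

In this section we relate $X_\pm$ to the spectrum of $T$ when there is a gap
along $\ri\R$. We assume $\ri\R\cap\varrho(A)\ne\varnothing$ throughout and
consider the condition
\begin{equation}\label{eq:gap}
  \ri\R\subset\varrho(T),\qquad \sup_{t\in\R}\|R(\ri t)\|<\infty .
\end{equation}
It implies that $R(z)$ is bounded on a strip $|\Real z|\le h$ with $h>0$. By
Lemmas~\ref{lem:resolv} and~\ref{lem:row}, it holds if $\ri\R\subset\varrho(A)$
and $\|(A-\ri t)^{-1}\|=O(1/|t|)$.

We use the following result of Winklmeier and Wyss
\cite[Theorem~4.1, Corollary~4.2]{ww}, valid for every operator satisfying
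\eqref{eq:gap}. Let $G_\pm$ be the set of those $x$ for which $R(z)x$ has a
bounded analytic extension to $\overline{\C_\mp}$, and let
\[
  L_\pm=\frac{\pm1}{2\pi\ri}\int_{\pm h-\ri\infty}^{\pm h+\ri\infty}
  z^{-2}R(z)\,dz .
\]
Then $L_++L_-=T^{-2}$, $L_+L_-=L_-L_+=0$ and $G_\pm=\ker L_\mp$. The
\emph{spectral subspaces} $G_\pm$ are $T$-invariant and resolvent invariant, and
the resolvent of $T|_{G_\pm}$ exists and is bounded on $\overline{\C_\mp}$. The
operators $P_\pm=T^2L_\pm$ are closed complementary projections onto $G_\pm$,
with domain $G_+\oplus G_-\supset\mdef(T^2)$. The operator $T$ is \emph{strictly
dichotomous} precisely when \eqref{eq:gap} holds and $G_+\oplus G_-$ is the
whole space.

Put $\cN=\set{x}{DR(\ri t)x=0\text{ for all }t\in\R}$. By \eqref{eq:DR} and the
identity theorem, $\cN=\cN_C\times\cN_B$, where
\[
  \cN_C=\bigcap\ker\bigl(C(A-\ri t)^{-1}\bigr),\qquad
  \cN_B=\bigcap\ker\bigl(B(A^*+\ri t)^{-1}\bigr),
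\]
both intersections being taken over $\ri t\in\ri\R\cap\varrho(A)$. For these $t$
we have $R(\ri t)=R_0(\ri t)$ on $\cN$, by \eqref{eq:R}. The resolvent identity
shows that $\cN$ is invariant under $R(\ri t)$.

\begin{lemma}\label{lem:spectral}
Assume \eqref{eq:gap}, and let $M_\pm$ be the closure of $G_\pm\cap\mdef(T^4)$.
\begin{itemize}
\item[\rm(i)] $G_\pm\cap\mdef(T^2)\subset M_\pm$ and $M_\pm^\Jorth=G_\pm$.
\item[\rm(ii)] For $x\in\mdef(T^4)$ we have, with absolutely convergent
integrals,
\begin{align}
  \int_0^\infty\bigl(R(\ri t)+R(-\ri t)\bigr)x\,dt&=\pi(P_+-P_-)x,
  \label{eq:pv}\\
  \int_\R\|DR(\ri t)x\|^2\,dt&=\pi\Real[(P_+-P_-)x|x]_2 .\label{eq:energy}
\end{align}
\item[\rm(iii)] If $V\in\cL$ is resolvent invariant and
$V\cap G_-\cap\cN=\{0\}$, then $V\subset G_+$. If, in addition, $V$ is the graph
of a regular solution, then $V=G_+$.
\end{itemize}
\end{lemma}

\begin{proof}
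(i) We have $G_\pm\cap\mdef(T^2)=T^{-2}G_\pm=L_\pm G_\pm$, and $L_\pm$ maps the
dense set $\mdef(T^4)$ into $G_\pm\cap\mdef(T^4)$. Hence
$M_\pm=\overline{\range(L_\pm)}$, which contains $G_\pm\cap\mdef(T^2)$. By
\eqref{eq:adj}, $[L_\pm x|y]_1=[x|L_\mp y]_1$. So $M_\pm^\Jorth=\ker L_\mp$.

(ii) The vectors $y=P_\pm x=L_\pm T^2x$ lie in $G_\pm\cap\mdef(T^2)$. Therefore
$(T|_{G_\pm}-z)^{-1}y=-y/z+O(|z|^{-2})$ on $\overline{\C_\mp}$. Cauchy's theorem
on large half-discs gives \eqref{eq:pv}. Then \eqref{eq:energy} follows, because
$\Real[R(\ri t)x|x]_2=\|DR(\ri t)x\|^2$ by \eqref{eq:forms}.

(iii) For $x\in V$ the vector $y=L_-T^{-4}x$ lies in $V\cap G_-\cap\mdef(T^4)$.
By \eqref{eq:energy}, $\int\|DR(\ri t)y\|^2dt=-\pi[y|y]_2\le0$. So $y\in\cN$,
whence $y=0$ and $L_-x=0$. Thus $V\subset G_+$. For the graph of a regular
solution, $T^{-1}V=V\cap\mdef(T)$ is dense in $V$, and hence so is $T^{-2}V$.
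By (i), $V\subset M_+$ and $G_+=M_+^\Jorth\subset V^\Jorth=V$.
\end{proof}

\begin{theo}\label{theo:spectral}
Suppose that \eqref{eq:gap} and \eqref{eq:growth} hold, or that $T$ is strictly
dichotomous.
\begin{itemize}
\item[\rm(i)] $G_\pm=M_\pm=G_\pm^\Jorth$, and $\pm[x|x]_2\ge0$ on $G_\pm$.
\item[\rm(ii)] $G_+$ and $G_-$ are both graphs if and only if \eqref{eq:contr}
holds. In this case $G_\pm=G(X_\pm)$ with the operators of
Theorem~{\rm\ref{theo:main}\,(i)}, and these are regular solutions.
\item[\rm(iii)] If \eqref{eq:contr} holds and $\cN_C=\{0\}$, then $X_+$ is the
only nonnegative and $X_-$ the only nonpositive regular solution.
\end{itemize}
\end{theo}

\begin{proof}
(i) By Lemma~\ref{lem:spectral}, $M_+$ is neutral and nonnegative. If $T$ is
strictly dichotomous, then $P_+\mdef(T^4)\subset M_+$ is dense in $G_+$, so
$M_+=G_+$. If \eqref{eq:growth} holds, take $z_n$ from Lemma~\ref{lem:row}. For
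$y\in G_+=M_+^\Jorth$ and $z\in\varrho(T)$, \eqref{eq:approx} gives
$R(z)y=-\lim_nz_nR(z_n)R(z)y\in M_+$. So $M_+=G_+$ by
Proposition~\ref{prop:row}. The claims for $G_-$ follow by reflection.

(ii) Assume \eqref{eq:contr} and let $x\in G(X_+)\cap G_-\cap\cN$. Since
$\cN_B=\{0\}$, we have $x=(u,0)$ and $K_*u=u$. By (i), $G_+=\range(\Gamma_K)$
with $K_*\le K\le I$. Thus $Ku=u$ and $x\in G_+\cap G_-=\{0\}$.
Lemma~\ref{lem:spectral}\,(iii) gives $G(X_+)\subset G_+$, and equality holds
because both spaces belong to $\cL$. As $G_+=M_+$ is $T$-invariant, $X_+$ is a
regular solution. Reflection gives the same for $X_-$.

Conversely, let $G_\pm$ be graphs. The closed space $\{0\}\times\cN_B$ is
invariant under $R(\ri t)$ for $\ri t\in\varrho(A)$. By the identity theorem it
is invariant under $R(z)$ for $|\Real z|\le h$, and hence under $L_\pm$. For
$w\in\cN_B$ we obtain $L_\pm(0,w)\in G_\pm\cap(\{0\}\times H)=\{0\}$. So
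$T^{-2}(0,w)=0$ and $w=0$.

(iii) Here $\cN=\{0\}$, so Lemma~\ref{lem:spectral}\,(iii) and reflection apply.
\end{proof}

\begin{remark}
Under the assumptions of \cite{wyss20} one has $\ri\R\subset\varrho(T)$ and
$\|(A-\ri t)^{-1}\|=O(1/|t|)$, so \eqref{eq:gap} and \eqref{eq:growth} hold. The
operators in $H$ whose graphs are the spectral subspaces are therefore
selfadjoint without the restriction $\max\{r,s\}<\frac12$.
\end{remark}

Recall that $A$ is \emph{exponentially dichotomous} if $A=A_+\oplus A_-$ with
respect to a topological direct sum, where $-A_+$ and $A_-$ generate
exponentially decaying $C_0$-semigroups. If these are analytic, $A$ is
\emph{sectorially dichotomous}; then $\|(A-\ri t)^{-1}\|\le c/(1+|t|)$ on $\R$.

\begin{theo}\label{theo:dichot}
Let $A$ be exponentially dichotomous. If
\begin{equation}\label{eq:adm}
  \int_\R\bigl(\|\gamma(A-\ri t)^{-1}u\|^2
  +\|\beta(A^*+\ri t)^{-1}u\|^2\bigr)\,dt<\infty,\qquad u\in H,
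\end{equation}
then $T$ is strictly dichotomous. If $A$ is sectorially dichotomous, the
admissibility condition \eqref{eq:adm} is also necessary.
\end{theo}

\begin{proof}
By the closed graph theorem, \eqref{eq:adm} means that
$\int\|DR_0(\ri t)x\|^2dt\le\kappa^2\|x\|^2$ for some $\kappa$. Averaging the
identity
\[
  DR_0(\ri t)x=DR_0(\ri t')x+\ri(t-t')DR_0(\ri t')R_0(\ri t)x
\]
over $t'\in[t,t+1]$ gives $\|DR_0(\ri t)\|\le\kappa(1+\|R_0(\ri t)\|)$, which is
bounded in $t$. Since $J_2R_0(\ri t)^*=-R_0(\ri t)J_2$, formula \eqref{eq:R}
yields
\begin{equation}\label{eq:diff}
  \bigl|\bigl((R(\ri t)-R_0(\ri t))x\big|y\bigr)\bigr|
  \le\|DR_0(\ri t)x\|\,\|DR_0(\ri t)J_2y\| .
\end{equation}
In particular, \eqref{eq:gap} holds.

We have $(A-\ri t)^{-1}=\int_\R e^{\ri t\tau}k(\tau)\,d\tau$ in the strong
sense, where $k(\tau)=e^{-\tau A_+}\oplus0$ for $\tau>0$ and
$k(\tau)=0\oplus(-e^{-\tau A_-})$ for $\tau<0$. Hence
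\[
  \int_\R e^{-\eps|t|}(A-\ri t)^{-1}\,dt
  =\int_\R\frac{2\eps}{\eps^2+\tau^2}\,k(\tau)\,d\tau
\]
has norm at most $2\pi\sup\|k\|$ for all $\eps>0$, and so does its adjoint.
Together with \eqref{eq:diff} this shows that the operators
$\int_\R e^{-\eps|t|}R(\ri t)\,dt$ are uniformly bounded. By \eqref{eq:pv} they
converge to $\pi(P_+-P_-)$ on $\mdef(T^4)$ as $\eps\to0$. So the closed operator
$P_+$ is bounded on a dense subspace, and is thus everywhere defined.

Conversely, let $A$ be sectorially and $T$ strictly dichotomous. By
\eqref{eq:energy} and Fatou's lemma, $DR(\ri\,\cdot)x$ is square integrable for
every $x$. By Lemma~\ref{lem:row}, $N$ is bounded on $\ri\R$. Now \eqref{eq:adm}
follows from \eqref{eq:DR}.
\end{proof}

\begin{remark}
If $A$ is sectorially dichotomous and $C$ is $p$-subordinate to $A$, then
\[
  \|\gamma(A-\ri t)^{-1}\|^2\le\|C(A-\ri t)^{-1}\|\,\|(A-\ri t)^{-1}\|
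  =O(|t|^{p-2}),
\]
and similarly for $B$. So for $p<1$ condition \eqref{eq:adm} holds, and the
relative bounds are $0$. Hence Theorems~\ref{theo:main}, \ref{theo:spectral}
and~\ref{theo:dichot} contain all assertions of \cite[Theorem~5.3]{tw}.
Criteria for spectral splittings of general dissipative operators in Krein
spaces, in terms of interpolation spaces, were given by Pyatkov \cite{pyatkov}.
\end{remark}

\section{Sectorial state operators and bounded solutions}\label{sec:bounded}

In this section $A$ is sectorial with angle less than $\pi/2$ and
$0\in\varrho(A)$; equivalently, $-A$ generates an exponentially decaying
analytic semigroup. Then \eqref{eq:growth} and \eqref{eq:gap} hold. For $p<1$
and under \eqref{eq:contr}, $X_+$ is bounded by \cite[Theorem~6.4]{tw}. The
exact condition is the one suggested by optimal control: the zero control has
finite cost. Controllability is not needed.

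\begin{theo}\label{theo:bounded}
There is exactly one nonnegative regular solution $X$, and $G(X)=G_+$. It is
bounded if and only if $\int_\R\|\gamma(A-\ri t)^{-1}u\|^2\,dt<\infty$ for all
$u\in H$.
\end{theo}

\begin{proof}
Since $R(\ri t)=R_0(\ri t)$ on $\cN$, we have $\cN_C\times\{0\}\subset G_+$ and
$\{0\}\times\cN_B\subset G_-$. Hence $G_-\cap\cN=\{0\}\times\cN_B$. By
Theorem~\ref{theo:spectral}\,(i) and Lemma~\ref{lem:graph}, a vector
$(0,w)\in G_+$ has $w\in\cN_B$, so it lies in $G_+\cap G_-=\{0\}$. Thus $G_+$ is
the graph of a nonnegative regular solution $X$. Every graph meets
$G_-\cap\cN$ trivially, so uniqueness follows from
Lemma~\ref{lem:spectral}\,(iii).

Let $x=(u,Xu)\in G_+\cap\mdef(T^4)$; these $u$ form a core for $X$. Put
\[
  \xi(t)=DR(\ri t)x,\qquad
  \eta(t)=DR_0(\ri t)x=(I+N(\ri t))\xi(t),
\]
with components $\xi_j$, $\eta_j$. So $\eta_1(t)=\gamma(A-\ri t)^{-1}u$. By
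\eqref{eq:energy}, $\|\xi\|_{L^2}^2=2\pi(Xu|u)$. As $N$ is bounded and
skew-adjoint on $\ri\R$, we have $\|\eta\|_{L^2}\le c\|\xi\|_{L^2}$ and
$\|\xi(t)\|^2=\Real(\xi(t)|\eta(t))$.

The function $DT^{-1}(T|_{G_+}-z)^{-1}Tx$ is analytic and $O(1/|z|)$ on
$\overline{\C_-}$, and its boundary function is $\xi$. So $\xi_2$ lies in the
Hardy space $H^2(\C_-)$. The function $-\beta(A^*+z)^{-1}Xu$ is bounded and
analytic on $\overline{\C_+}$ with boundary function $\eta_2\in L^2$, so
$\eta_2\in H^2(\C_+)$. Hence $\xi_2\perp\eta_2$ in $L^2$, and
$\|\xi\|_{L^2}^2\le\|\xi\|_{L^2}\|\eta_1\|_{L^2}$. Altogether,
\[
  c^{-2}\|\eta_1\|_{L^2}^2\le2\pi(Xu|u)\le\|\eta_1\|_{L^2}^2 .
\]
If $X$ is bounded, the left inequality and Fatou's lemma give the stated
condition. If the condition holds, then $\|\eta_1\|_{L^2}\le\kappa\|u\|$ by the
closed graph theorem, and $X$ is bounded by the right inequality.
\end{proof}

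We can now identify the sectorial operators $A$ for which the dichotomy theorem
of \cite{tw} extends to $p=1$. By McIntosh's theorem \cite{mcintosh}, see also
\cite[Chapter~7]{haase}, $A$ has a bounded $H^\infty$-calculus if and only if
both $A$ and $A^*$ satisfy an estimate
\begin{equation}\label{eq:square}
  \int_0^\infty\|\psi(\tau A)u\|^2\,\frac{d\tau}{\tau}\le c\|u\|^2,
  \qquad u\in H.
\end{equation}
Here one may take either $\psi(z)=z^{1/2}e^{-z}$ or $\psi(z)=ze^{-2z}$. In this
case $\mdef(A^{1/2})=[H,\mdef(A)]_{1/2}$, and likewise for $A^*$. The connection
between \eqref{eq:square} and admissibility is due to Le~Merdy \cite{lemerdy}.

\begin{coroll}\label{cor:hinfty}
For every $\eps>0$ the following are equivalent:
\begin{itemize}
\item[\rm(i)] $T$ is strictly dichotomous for all nonnegative symmetric $B$, $C$
with $\mdef(A^*)\subset\mdef(B)$ and $\mdef(A)\subset\mdef(C)$;
\item[\rm(ii)] $T$ is strictly dichotomous for $B=\eps|A^*|$, $C=\eps|A|$;
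\item[\rm(iii)] $A$ has a bounded $H^\infty$-calculus.
\end{itemize}
\end{coroll}

\begin{proof}
Here $s=\frac12$. By Plancherel's theorem, \eqref{eq:adm} says that
$\gamma e^{-\tau A}u$ and $\beta e^{-\tau A^*}u$ are square integrable over
$\tau>0$. If (iii) holds, then $\|\gamma u\|\le c\|A^{1/2}u\|$, and similarly
for $\beta$. So \eqref{eq:square} and Theorem~\ref{theo:dichot} give (i).
Clearly (i) implies (ii).

Assume (ii). Then \eqref{eq:adm} holds by Theorem~\ref{theo:dichot}, and
$\|\gamma\cdot\|$ is equivalent to the norm of $E$. By interpolation,
$\|Ae^{-\tau A}\|_{E\to H}\le c\tau^{-1/2}$. Hence
\[
  \int_0^\infty\|\tau Ae^{-2\tau A}u\|^2\,\frac{d\tau}{\tau}
  \le c'\int_0^\infty\|\gamma e^{-\tau A}u\|^2\,d\tau\le c''\|u\|^2 .
\]
The same argument applies to $A^*$, and (iii) follows.
\end{proof}

\section{Examples and counterexamples}\label{sec:examples}

We begin with three examples of critical order. They lie outside the scope of
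the dichotomy results in \cite{lrr,tw,ww,wyss20}.

\begin{example}
In $H=L^2(\R^3)^4$ let $A=-\ri\alpha\cdot\nabla+q$ be a Dirac operator on
$W^{1,2}(\R^3)^4$, with a bounded, not necessarily Hermitian, matrix function
$q$. Let $B$, $C$ be the multiplications by $b/|\xi|$ and $c/|\xi|$, with $b>0$
and $c\ge0$. By Hardy's inequality the Hamiltonian is diagonally dominant, with
relative bounds at most $2b$ and $2c$. Scaling shows that $B$ is not
$p$-subordinate to $A^*$ for any $p<1$, and for $q=0$ we have $\sigma(A)=\R$.
Condition \eqref{eq:growth} holds since $A$ is a bounded perturbation of a
selfadjoint operator, and \eqref{eq:contr} holds since $B$ is injective. So
regular solutions $X_\pm$ exist for all $b$ and $c$. For $bc<\frac14$ the sets
$\mdef(A)\cap X_\pm^{-1}\mdef(A^*)$ are cores.
\end{example}

\begin{example}\label{ex:ext}
In $H=\ell^2(\mathbb N)$ let $A=\diag(16^n)$, let $Z$ be the right shift, and
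put $Y=2+4Z+\frac14Z^*$. On $\mdef(A)$ define
\[
  B=C=YA=A^{1/2}(2+Z+Z^*)A^{1/2}\ge0 .
\]
The square of $T_{\min}\diag(A^{-1},A^{-1})$ is $\diag(I+Y^2,I+Y^2)$. Since
$\|Y+\ri-4Z\|<4$, the operator $Y+\ri$ is Fredholm with index $-1$. Hence
$T_{\min}$ is not surjective, whereas $0\in\varrho(T)$. So for large entries
the extension $T$ is really needed.
\end{example}

\begin{example}
Let $(f_k)$ be a conditional Schauder basis of a Hilbert space. The multiplier
$f_k\mapsto2^kf_k$ is invertible and sectorial with angle $0$, and has no
bounded $H^\infty$-calculus, see \cite{baillon-clement},
\cite[Section~9.1]{haase}. Let $A_n$ be its restriction to the span of
$f_1,\dots,f_n$. The orthogonal sum $A=\bigoplus_nA_n$ has the same three
properties. Take $B=\eps|A^*|$ and $C=\eps|A|$ with $0<\eps<1$. Then
$T=T_{\min}$, and all assumptions of \cite[Theorems~5.3 and~6.4]{tw} hold except
that $p=1$. Theorem~\ref{theo:main} provides regular solutions $X_\pm$.

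By Corollary~\ref{cor:hinfty}, $T$ is not strictly dichotomous. Nor is it
dichotomous in the sense of \cite{tw}. Indeed, $T$ is an orthogonal sum of
matrices, so its generalised eigenvectors span a dense subspace. On this
subspace the bounded projection of any dichotomy would agree with the closed
operator $P_+$, which would then be everywhere defined. Moreover, \eqref{eq:adm}
fails. After replacing $A$ by $A^*$ if necessary, $X_+$ is therefore unbounded,
by Theorem~\ref{theo:bounded}.
\end{example}

Finally we show that \eqref{eq:growth} cannot be weakened. Triangular operators
with unbounded spectral projections appear in \cite{ww}. Here we take as the
coupling a symmetric operator which is not selfadjoint.

\begin{theo}\label{theo:sharp}
Let $\omega:[1,\infty[\,\to\,]0,\infty[$ satisfy $\omega(t)\to\infty$ as
$t\to\infty$. There is a closed densely defined operator $A$ with compact
resolvent, $\sigma(A)\subset\R\setminus\{0\}$ and
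\[
  \|(A-\ri t)^{-1}\|\le\frac{\omega(|t|)}{|t|}\qquad\text{for all large }|t|,
\]
such that \eqref{eq:ricc} with $B=C=I$ has neither a nonnegative nor a
nonpositive regular solution.
\end{theo}

\begin{proof}
\emph{Step 1: the operator.}
We may assume that $\omega(t)\le t^{1/4}$. Choose $1\le\tau_1<\tau_2<\dots$ with
$\tau_n\to\infty$ and $\omega(t)\ge1+2\pi n$ for $t\ge\tau_n$. In $L^2(0,1)$ let
$e_n(\xi)=\sqrt2\sin(\pi n\xi)$, let $\Lambda$ be the selfadjoint operator with
$\Lambda e_n=n\tau_ne_n$, and put $r_z=(\Lambda-z)^{-1}$. Let $W=\ri\,d/d\xi$ on
$W_0^{1,2}(0,1)$, so that $\mdef(W^*)=W^{1,2}(0,1)$. Since
$\|Wf\|^2=\sum\pi^2n^2|(f|e_n)|^2$, the operators $Wr_z$ are compact, and they
are uniformly bounded on $\overline{\C_-}$. Moreover,
\begin{equation}\label{eq:Wr}
  |t|\,\|Wr_{\ri t}\|=\sup_n\frac{\pi n|t|}{|n\tau_n-\ri t|}
  \le\frac{\omega(|t|)-1}{2},\qquad|t|\ge\tau_1,
\end{equation}
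because the $n$-th term is at most $\pi n$ if $|t|\ge\tau_n$ and at most $\pi$
otherwise.

For $\pm z\notin\sigma(\Lambda)$ define on $L^2(0,1)^2$ the compact operator
\[
  Q(z)=\pmat{r_z&0\\Wr_z+(Wr_{-\bar z})^*&-r_{-z}};
\]
note that $(Wr_{-\bar z})^*$ extends $r_{-z}W^*$. On the dense subspace
$\mdef(W)\times L^2(0,1)$,
\[
  Q(z)=\pmat{I&0\\W&I}\pmat{(\Lambda-z)^{-1}&0\\0&(-\Lambda-z)^{-1}}
  \pmat{I&0\\-W&I},
\]
so $Q$ satisfies the resolvent identity. Both $Q(z)$ and $Q(z)^*$ are injective,
being triangular with injective diagonal entries. Hence $Q(z)=(A_0-z)^{-1}$ for
a closed densely defined operator $A_0$. By \eqref{eq:Wr},
$\|Q(\ri t)\|\le\omega(|t|)/|t|$ for $|t|\ge\tau_1$. We set
$A=A_0\oplus(-A_0)$.

\emph{Step 2: a vector which is not neutral.}
Let $S=\diag(A_0,-A_0^*)$. For $f(\xi)=\xi$ put $u=(f,W^*f)$, $v=(-W^*f,f)$ and
$y=(u,v)$. Then
\begin{align*}
  (A_0-z)^{-1}u&=(r_zf,\,Wr_zf),\\
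  (A_0^*+z)^{-1}v&=Q(-\bar z)^*v=(Wr_zf,\,-r_zf).
\end{align*}
Both functions extend to bounded analytic functions on $\overline{\C_-}$. So $y$
lies in the spectral subspace $G_+(S)$ of $S$. However,
$(u|v)=\ri(|f(1)|^2-|f(0)|^2)=\ri$, and thus $[y|y]_1=-2$.

\emph{Step 3: the spectral subspaces of $T=S+J_2$ are not both neutral.}
By Lemma~\ref{lem:resolv}, $\ri\R\subset\varrho(T)$. On a strip
$|\Real z|\le h$ both $R_0(z)$ and $R(z)=R_0(z)-R(z)J_2R_0(z)$ are
$O(|z|^{-3/4})$. In particular, \eqref{eq:gap} holds. Let $\ell$ be the line
$h+\ri\R$. Since $TR(z)=I+zR(z)$ and $\int_\ell z^{-2}dz=0$, we have
$TL_+=\frac1{2\pi\ri}\int_\ell z^{-1}R(z)\,dz$. The same formula for $S$,
together with $y\in G_+(S)$, gives
$\frac1{2\pi\ri}\int_\ell z^{-1}R_0(z)y\,dz=S^{-1}y$. Hence
\[
  TL_+y=S^{-1}y-\frac1{2\pi\ri}\int_\ell z^{-1}R(z)J_2R_0(z)y\,dz .
\]
Applying $T$ to the integrand gives $(z^{-1}+R(z))J_2R_0(z)y=O(|z|^{-3/2})$. As
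$T$ is closed, it follows that $y\in\mdef(P_+)=G_+\oplus G_-$ and
\begin{align*}
  P_+y&=TS^{-1}y-J_2S^{-1}y-\frac1{2\pi\ri}\int_\ell R(z)J_2R_0(z)y\,dz\\
  &=y+\frac1{2\pi}\int_\R\bigl(R(\ri t)-R_0(\ri t)\bigr)y\,dt .
\end{align*}
By \eqref{eq:adj} for $T$ and $S$, this implies $\Real[P_+y|y]_1=[y|y]_1=-2$. If
$G_+$ and $G_-$ were neutral, we would have instead
\[
  \Real[P_+y|y]_1=\Real[P_+y|P_-y]_1=\tfrac12[y|y]_1=-1 .
\]

\emph{Step 4: conclusion.}
Up to the order of the components, the Hamiltonian with entries $A$ and $B=C=I$
is $T\oplus(-J_3TJ_3)$. It satisfies \eqref{eq:gap} and has $\cN=\{0\}$. Its
spectral subspace for the right half-plane is $G_+\oplus J_3G_-$, which is not
neutral by Step~3. By Lemma~\ref{lem:spectral}\,(iii) there is no nonnegative
regular solution. Since $-A$ is unitarily equivalent to $A$, reflection excludes
nonpositive ones as well.
\end{proof}

In this example the operators $X_\pm$ of Theorem~\ref{theo:main}\,(i) exist, but
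their graphs are not $T$-invariant. Otherwise \eqref{eq:Mperp} would give the
core property too, and they would be regular solutions.

\begin{remark}
Two questions are left open here. The first is whether
$\mdef(A)\cap X_\pm^{-1}\mdef(A^*)$ is still a core in
Theorem~\ref{theo:main}\,(iii) when $T\ne T_{\min}$. The second is whether
\eqref{eq:contr} yields regular solutions for exponentially dichotomous $A$ when
both \eqref{eq:growth} and \eqref{eq:adm} fail.
\end{remark}

\end{document}
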